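# Stop cascades with baryon number violation at next-to-leading order in QCD

Claude

*Autonomous unpublished manuscript*

**Abstract.** If the stop is heavier than a higgsino-like chargino, the size of the R-parity violating coupling $\lambda''_{33i}$ decides which multijet final state a stop pair produces. This dependence has been known at leading order. We derive it at next-to-leading order in QCD. The missing ingredient is the width of $\chi^+\to\bar b\bar b\bar d_i$ through a virtual stop. We compute its complete $O(\alpha_s)$ gluonic correction, with exact dependence on the stop mass, as a single integral of an explicit function. The calculation reproduces the known baryon correlator and scalar leptoquark width in the appropriate limits. We then give the interval of $\lambda''_{33i}$ in which each final state dominates. At six benchmark points of Diglio, Feligioni and Moultaka, for fixed $\overline{\rm MS}$ couplings, the three-body width rises by 34–37%, well outside the leading-order scale variation. This multiplies the ratio of the $6b2j$ and $2t4b2j$ rates by 1.8–1.9.

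## I. Introduction

R-parity violation (RPV) through baryon number violating operators removes the missing energy on which most stop searches rely. With light higgsinos it can also remove the paired dijet signature, because the stop then prefers to decay through a chargino [1,2].

Diglio, Feligioni and Moultaka [3] showed that the outcome depends on the magnitude of $\lambda''_{33i}$. As the coupling decreases, the leading final state moves from $2b2j$ through $6b2j$ to $2t4b2j$. They expressed all rates in terms of two ratios of widths, $r_1$ and $r_2$, and evaluated the rates numerically for two benchmarks. They worked at leading order (LO), in part because the QCD corrections to the decay chains were unavailable.

Here we obtain $r_1$ and $r_2$, and hence the rates of all six final states, analytically at next-to-leading order (NLO). The main new result is the correction to the three-body chargino width, Eq. (4.2). To our knowledge this correction has not been computed before with a propagating squark. It is much larger than the corrections to the stop widths, and it does not cancel in branching ratios.

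Section II sets out the model and the earlier calculations. Section III collects the widths that are already known. Section IV derives the three-body width and checks it. Section V gives the cross-sections and dominance intervals, Section VI applies them to benchmark points, and Section VII concludes.

## II. Model assumptions

### A. RPV-MSSM

The RPV superpotential is $W=\frac12\lambda''_{ijk}\hat U^c_i\hat D^c_j\hat D^c_k$. We integrate out the gluino and the heavy sfermions. Two Yukawa couplings of the light stop remain relevant:

- $y$ couples it to the chargino and the left-handed bottom quark $b_L$.
- $\lambda$ couples it to $b_R$ and $d_{iR}$, where $d_i=d,s$.

For a right-handed stop and a pure higgsino, at tree level, $y$ is the top Yukawa coupling and $\lambda^2=|\lambda''_{331}|^2+|\lambda''_{332}|^2$. Stop mixing and heavy-particle loops are absorbed into $y$ and $\lambda$.

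Both are $\overline{\rm MS}$ couplings at a scale $Q$. With $m$ the stop pole mass and $m_\chi$ the chargino mass, we write

$$
x=\frac{m_\chi^2}{m^2},\qquad a=\frac{\alpha_sC_F}{2\pi}=\frac{2\alpha_s}{3\pi},\qquad L_Q=\ln\frac{Q^2}{m^2}. \tag{2.1}
$$

### B. LHC searches and existing calculations

ATLAS has searched for the $6b2j$ final state and excludes stop masses up to 950 GeV, assuming fixed branching ratios [4]. It has also set limits as a function of $\lambda''_{323}$ for a stop with a bino-like neutralino [5]. The wider coverage of these operators is surveyed in Ref. [6]. Tree-level RPV widths are collected in Refs. [2,7].

QCD corrections are known for two-body squark and leptoquark decays [8–10], and for the R-parity conserving decay $\tilde g\to t\bar t\chi^0$ [11]. The calculations closest to ours are those of local three-quark correlators [12,13]. These correspond to an infinitely heavy stop, $x\to0$. The spectra of interest here have $x\simeq0.6$–$0.9$, where the stop propagator and the gluons attached to it must be kept.

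### C. Mass spectrum

We adopt the scenario of Ref. [3]:

- *(i)* The only RPV couplings are $\lambda''_{33i}$.
- *(ii)* The light superpartners are one stop and the higgsinos. The lightest is a neutralino $\chi^0$, with $\delta=m_\chi-m_{\chi^0}$ of order a few GeV.
- *(iii)* $m_t<m_{\chi^0}<m_\chi<m<m_{\chi^0}+m_t$.

We neglect the $b$ mass and Yukawa coupling, electroweak corrections, and powers of $m$ over the heavy superpartner masses. The three-body width of Section IV holds for every $0<x<1$ and does not need the top-mass conditions in *(iii)*.

## III. Stop production and decays

### A. Pair production and final states

Each stop follows one of three chains:

1. $\tilde t\to\bar b\bar d_i$, giving $1b1j$.
2. $\tilde t\to b\chi^+$ with $\chi^+\to\bar b\bar b\bar d_i$, giving $3b1j$.
3. $\tilde t\to b\chi^+$ with $\chi^+\to\chi^0W^*$ and $\chi^0\to tbd_i$ or its conjugate, giving $1t2b1j$.

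The labels are inclusive of gluon radiation and of the soft $W^*$ products. We use the narrow width approximation. Non-factorizable gluon corrections cancel in such inclusive rates, up to terms suppressed by the widths [14]. The NLO rates are therefore products of the NLO production cross-section and NLO branching ratios.

### B. Known widths

The two stop widths are

$$
\Gamma_b=\frac{y^2m}{16\pi}(1-x)^2\,[1+a\,k_b(x)],\qquad 
\Gamma_d=\frac{\lambda^2m}{8\pi}\,[1+a\,k_d], \tag{3.1}
$$

for $\tilde t\to b\chi^+$ and $\tilde t\to\bar b\bar d_i$ respectively, with

$$
\begin{aligned}
k_b(x)={}&\frac32L_Q+\frac{27}{4}-\frac{2\pi^2}{3}-\frac{x}{2(1-x)}-\frac{x(4-3x)}{2(1-x)^2}\ln x\\
&-4\,{\rm Li}_2(x)-(3+2\ln x)\ln(1-x),\\
k_d={}&3L_Q+11-\frac{2\pi^2}{3}.
\end{aligned} \tag{3.2}
$$

The $x$ dependence of $k_b$ is the gluonic part of Eq. (46) of Ref. [9]. Its constant is fixed at $x=0$ by the scalar leptoquark correction factor [10],

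$$
1+\Big(\frac92-\frac{4\pi^2}{9}\Big)\frac{\alpha_s}{\pi}\qquad (Q=m). \tag{3.3}
$$

We recover $k_d$ in Section IV E.

For the weak decay of the chargino we write

$$
\Gamma_W=\Gamma(\chi^+\to\chi^0W^*)=N\,\frac{G_F^2\delta^5}{30\pi^3}. \tag{3.4}
$$

At Born level $N$ counts massless doublets, so $N=5$ for $e\nu$, $\mu\nu$ and $u\bar d$. Strong interactions at the scale $\delta$ affect only $N$ and can be taken from $\tau$ spectral functions [15]. We treat $\Gamma_W$ as an input.

The neutralino decays with unit branching ratio, so its width does not enter the rates.

## IV. The three-body chargino width at NLO

We set $m=1$ in this section, and write $\bar s=1-s$ and $\ell=-\ln(1-s)$. We will show that

$$
\Gamma_3\equiv\Gamma\big(\chi^+\to\bar b\bar b\bar d_i(g)\big)=\frac{3y^2\lambda^2m_\chi}{256\pi^3}\int_0^x ds\,\Big(1-\frac sx\Big)^2\frac{s}{\bar s^2}\,\big[1+a\,k(s)\big], \tag{4.1}
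$$

where

$$
\boxed{\begin{aligned}
k(s)={}&\frac92L_Q+\frac{35}{2}-2s+\frac{5}{2s}+\frac{9s^2+2s-5}{2s^2}\,\ell-\frac{4\bar s}{s}\,{\rm Li}_2(s)\\
&+\Big[\frac{2(2-s)}{s}\,\ell-\frac{11}{2}\Big]\ln s+\frac{2(2+s)\,\bar s^2(\ell-s)^2}{s^4}.
\end{aligned}} \tag{4.2}
$$

Beyond LO, $s$ is an integration variable and not a measurable invariant mass.

### A. Reduction to a scalar function

By the optical theorem, $\Gamma_3$ follows from the discontinuity of the chargino self-energy at order $y^2\lambda^2$. This includes both virtual corrections and real emission. Gluons preserve the chirality of massless quarks, so $b_L$ and $b_R$ act as different flavours and there is no identical-particle interference.

In Euclidean position space the self-energy is proportional to $S(n)G(n)$. Here $S(n)=\gamma\!\cdot\! n/(2\pi^2n^4)$ is the free quark propagator and $G$ is a gauge-invariant scalar function. At LO, $G$ is the stop propagator. At Euclidean momentum squared $P$, and to first order in $\lambda^2$, this propagator is

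$$
H=\Delta+\Delta^2\Pi,\qquad \Delta(P)=\frac1{1+P},\qquad \Pi(P)=\frac{\lambda^2}{8\pi^2}\,P\ln P+\text{polynomial}, \tag{4.3}
$$

where $\Pi$ is the $b_Rd_{iR}$ loop.

Let $\langle\cdot\rangle$ denote an average over directions. For $p^2=P$ and $l^2=T$,

$$
\big\langle 2p\cdot(p-l)/(p-l)^2\big\rangle=1+(P-T)/\max(P,T).
$$

Hence the coefficient of $\gamma\cdot p$ in the transform of $SG$ is proportional to $\int_0^PdT\,(1-T/P)^2G(T)$, up to an additive constant. Defining $\rho[f](s)=\frac1\pi{\rm Im}f(-s-i0)$, we get

$$
\Gamma_3=\frac{3y^2m_\chi}{32\pi}\int_0^xds\,\Big(1-\frac sx\Big)^2\rho[G](s). \tag{4.4}
$$

The prefactor is that of the two-body decay into a quark and a colour-triplet scalar.

For $s<1$ only terms containing the quark loop have a discontinuity. We keep first order in $\Pi$ and drop the factor $\lambda^2/8\pi^2$ from now on. The Born term is then $\rho[G]=s/\bar s^2$.

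There are five ways to add a gluon:

1. Within the quark loop.
2. With both ends on one of the two stop propagators.
3. Between the two stop propagators.
4. Between a stop propagator and the quark loop.
5. Between the $b_L$ line and any other line.

We write $k=k_1+2k_2+k_3+k_4+k_5$ accordingly. Quartic stop couplings only renormalize the stop mass at this order.

We use the Landau gauge, in which the one-loop massless quark self-energy vanishes. A Yukawa vertex graph with a gluon between the stop and a quark is finite in this gauge, because the transverse projector removes the loop momentum from the stop–gluon vertex.

Every divergent subgraph in classes 3–5 therefore contains the whole quark loop. Its counterterm leaves a graph in which every cut crosses a stop, and such a graph has no discontinuity for $s<1$. Classes 3–5 can thus be computed in four dimensions, and the polynomial in $\Pi$ can be dropped.

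Class 1 follows from a known result. The colour-singlet scalar correlator has the correction factor $1+\frac{\alpha_s}{\pi}\big(\frac{17}{3}+2\ln\frac{Q^2}{s}\big)$ [16]. In the Landau gauge all of it comes from exchange between the two quarks. The colour factor of that exchange is halved for an antitriplet, so

$$
k_1=\frac{17}{4}+\frac32(L_Q-\ln s). \tag{4.5}
$$

### B. The gluon field of a massless line

Consider a massless quark that runs from $\eta$ to $\xi$ and meets a gluon at $\zeta$. Put $e_1=\xi-\zeta$, $e_2=\zeta-\eta$ and $n=e_1+e_2$.

Only the component of $S(e_1)\gamma^\mu S(e_2)$ along $\gamma\cdot n$ is needed. In the loop it is selected by the trace with the other quark propagator. On the $b_L$ line it is selected by rotational invariance, once all internal points are integrated. Taking the trace, this component is $S(n)J^\mu$ with

$$
J^\mu=\frac{n^2}{2\pi^2}\,\frac{e_1^\mu e_2^2+e_2^\mu e_1^2}{e_1^4e_2^4}. \tag{4.6}
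$$

Both quarks in the loop give the same $J$, and their colour charges add up to that of the stop. Classes 2–5 therefore all have colour factor $C_F$.

With $(u\wedge v)_{\mu\nu}=u_\mu v_\nu-u_\nu v_\mu$, the field strength generated by $J$ is

$$
F=\frac{e_1\wedge e_2}{2\pi^2e_1^2e_2^2}. \tag{4.7}
$$

Indeed, $F$ is the wedge product of two gradients and so obeys the Bianchi identity. Differentiating with respect to $\zeta$ gives

$$
-\partial^\mu F_{\mu\nu}=J_\nu-J^L_\nu,\qquad J^L=\frac{1}{2\pi^2}\Big(\frac{e_1}{e_1^4}+\frac{e_2}{e_2^4}\Big),
$$

and $J^L$ is the longitudinal part of $J$. Equation (4.7) is a form of the star–triangle relation [17].

Landau-gauge exchange between two currents equals $\frac12\int d^4\zeta\,F_{\mu\nu}F'_{\mu\nu}$, where $F$ and $F'$ are the fields they generate. We evaluate it by expanding in four-dimensional harmonics [18].

Let $p_1,p_2$ be the momenta conjugate to $e_1,e_2$. Let $s_1\le s_2$ be their squares in increasing order, $h=s_1/s_2$, and $c$ the cosine of the angle between them. With $U_j$ the Chebyshev polynomials of the second kind, define coefficients $\phi_\nu$ for any current by

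$$
F=-\frac{p_1\wedge p_2}{s_1s_2}\sum_{\nu\ge2}h^{\nu/2}\,\phi_\nu(s_1,s_2)\,U'_{\nu-1}(c). \tag{4.8}
$$

Since $\langle(1-c^2)U'_{\nu-1}U'_{\nu'-1}\rangle=(\nu^2-1)\delta_{\nu\nu'}$,

$$
\big\langle\tfrac12F\cdot F'\big\rangle=\frac1{s_1s_2}\sum_{\nu\ge2}(\nu^2-1)\,h^\nu\phi_\nu\phi'_\nu. \tag{4.9}
$$

The stop–gluon vertex has $F=-2\,p_1\wedge p_2/(p_1-p_2)^2$. Using $(p_1-p_2)^{-2}=\sum_jh^{j/2}U_j/s_2$ and $2(j+1)U_j=U'_{j+1}-U'_{j-1}$, we find

$$
\phi^0_\nu=\frac{s_2}{\nu-1}-\frac{s_1}{\nu+1}. \tag{4.10}
$$

Next, multiply Eq. (4.7) by a radial function of $n$ whose Fourier transform is $w(T)$. The transform of the product is

$$
-2\int_0^\infty T\,dT\,w(T)\Big\langle\frac{(p_1-l)\wedge(p_2-l)}{(p_1-l)^4(p_2-l)^4}\Big\rangle .
$$

The average over the direction of $l$ equals

$$
\frac14\,\partial_{p_1}\!\wedge\partial_{p_2}\sum_j\frac{U_j(c)}{j+1}\,g_j(s_1)g_j(s_2),\qquad g_j(s_i)=\frac{\min(s_i,T)^{j/2}}{\max(s_i,T)^{j/2+1}}.
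$$

The differential equation of $U_j$ gives

$$
\begin{aligned}
\partial_{p_1}\!\wedge\partial_{p_2}\big[|p_1|^\alpha|p_2|^\beta U_j\big]={}&p_1\wedge p_2\,|p_1|^{\alpha-2}|p_2|^{\beta-2}\\
&\times\big[(\alpha\beta+j(j+2))U_j-(\alpha+\beta+2)\,cU_j'\big].
\end{aligned}
$$

There are three cases:

- For $T<s_1$ we have $\alpha=\beta=-j-2$, and the bracket is $2(j+1)U'_{j+1}$.
- For $s_1<T<s_2$ we have $\{\alpha,\beta\}=\{j,-j-2\}$, and the bracket vanishes.
- For $T>s_2$ we have $\alpha=\beta=j$, and the bracket is $-2(j+1)U'_{j-1}$.

Therefore

$$
\phi^w_\nu=\int_0^{s_1}\frac{dT}{T}\,w(T)\Big(\frac T{s_1}\Big)^\nu-\int_{s_2}^\infty\frac{dT}{T}\,w(T)\Big(\frac{s_2}T\Big)^\nu. \tag{4.11}
$$

Taking $w=T\ln T$ gives the gluon vertex induced by the quark loop:

$$
\phi^\Pi_\nu=\frac{s_1\ln s_1}{\nu+1}-\frac{s_2\ln s_2}{\nu-1}-\frac{s_1}{(\nu+1)^2}-\frac{s_2}{(\nu-1)^2}. \tag{4.12}
$$

Taking $w=T$ gives $-\phi^0_\nu$, as gauge invariance requires of a wave-function counterterm.

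### C. Gluons on the stop line

By Eq. (4.9), classes 2–4 add $H^2\Sigma$ to $G$, with

$$
\Sigma(P)=\frac a{2P}\int_0^\infty dq\,H(q)\sum_{\nu\ge2}(\nu^2-1)h^\nu(\phi^0_\nu+\phi^\Pi_\nu)^2 . \tag{4.13}
$$

Here $\{s_1,s_2\}=\{P,q\}$, and everything is expanded to first order in $\Pi$.

The sum containing $(\phi^0_\nu)^2$ telescopes to $3s_1^2$. It contributes

$$
\Sigma_0(P)=\frac{3a}2\Big[\frac1P\int_0^Pq^2H\,dq+P\int_P^\infty H\,dq\Big]. \tag{4.14}
$$

**Class 2.** Put $H=\Delta$ in Eq. (4.14). Only the slope at $P=0$ diverges. In $d$ dimensions this slope is

$$
4\Big(1-\frac1d\Big)g_s^2C_F\int\frac{d^dl}{(2\pi)^d}\frac1{l^2(l^2+1)}\ \to\ \frac a2\Big(3L_Q+\frac52\Big)
$$

after $\overline{\rm MS}$ subtraction. Subtracting the mass on shell gives

$$
\Sigma_0(P)-\Sigma_0(-1)=\frac{3a}2(1+P)\Big[\frac43+L_Q+\frac{1-P}{P}\ln(1+P)\Big],
$$

and thus

$$
k_2=2+\frac32L_Q+\frac{3(1+s)}{2s}\,\ell. \tag{4.15}
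$$

For the remaining classes we rotate $P$ to $-s-i0$. Integrals from $P$ to infinity rotate with it, and their contours can then be deformed to run just below the real axis from $-s$ to $+\infty$. The stop pole is not crossed, because $s<1$. On the negative part of such a contour, the ratio $P/q>1$ is approached from below the real axis.

**Class 3.** Put $H=\Delta^2\Pi$ in Eq. (4.14) and divide the discontinuity by $a\,\rho[\Pi]=as$:

$$
k_3=-\frac3{2s^2}\int_0^s\frac{t(s^2-t^2)}{(1-t)^2}\,dt=\frac94+\frac9{2s}-\frac{3(3-s^2)}{2s^2}\,\ell. \tag{4.16}
$$

**Class 4.** The cross term in Eq. (4.13) is $(a/P)\int dq\,\Delta(q)M$, where

$$
\begin{aligned}
M={}&\sum_{\nu\ge2}(\nu^2-1)h^\nu\phi^0_\nu\phi^\Pi_\nu\\
={}&s_2^2\Big[(1-h^2-2h\ln h)\ln(1-h)-4h\,{\rm Li}_2(h)-h^2(2\ln s_1+\ln s_2)+h+\tfrac32h^2\Big].
\end{aligned} \tag{4.17}
$$

Its discontinuity is:

- $3t^2$, for $q=-t$ on the contour from $0$ to $P$;
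- $t^2+2s^2+2st\ln(s/t)$, for $q=-t$ on the contour from $P$ to $\infty$;
- $2s^2-2sq\ln(1+s/q)$, for $q>0$.

The first contour runs backwards. Adding the three pieces,

$$
k_4=-\frac2{s^2}\Big[\int_0^s\frac{s^2-t^2+st\ln(s/t)}{1-t}\,dt+s\int_0^\infty\frac{s-q\ln(1+s/q)}{1+q}\,dq\Big].
$$

The first integral is $s-\frac12s^2-(1-s^2)\ell+s\,{\rm Li}_2(s)$. The second vanishes at $s=0$ and has derivative $-s\ln s/\bar s$, so it equals $(s-\ell)\ln s-s+{\rm Li}_2(s)$. Hence

$$
k_4=3-\frac2s+\frac{2(1-s^2)}{s^2}\,\ell-\frac4s\,{\rm Li}_2(s)+2\Big(\frac\ell s-1\Big)\ln s. \tag{4.18}
$$

### D. Gluons attached to the $b_L$ line

Write $\Delta_i=\Delta(s_i)$ and $\kappa_i=\Delta_i\,s_i\ln s_i$. The other end of the gluon lies on either stop propagator or on the loop. Together these give

$$
\phi^H_\nu=\Delta_1\Delta_2\big[(\kappa_1+\kappa_2)\phi^0_\nu+\phi^\Pi_\nu\big].
$$

To find the contribution $G_5$, integrate it against a radial test function $w$. The $b_L$ line is then described by Eq. (4.11), and Eq. (4.9) gives

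$$
\int_0^\infty P\,dP\,w\,G_5=a\int_{s_1<s_2}ds_1ds_2\sum_{\nu\ge2}(\nu^2-1)h^\nu\phi^w_\nu\phi^H_\nu .
$$

The sign is that of attraction in a colour singlet. Since $w$ is arbitrary,

$$
G_5(P)=\frac a{P^2}\Big[\int_P^\infty\! ds_2\int_P^{s_2}\!ds_1\,K\Big(\frac P{s_2}\Big)-\int_0^P\!ds_1\int_{s_1}^P\!ds_2\,K\Big(\frac{s_1}P\Big)\Big]. \tag{4.19}
$$

The kernel is

$$
K(z)=\sum_{\nu\ge2}(\nu^2-1)z^\nu\phi^H_\nu=\Delta_1\Delta_2\big[(s_2\kappa_1-\kappa_2)A+(\kappa_1-s_1\kappa_2)B-s_2\tilde A-s_1\tilde B\big], \tag{4.20}
$$

with

$$
A=\frac{z^2(3-2z)}{(1-z)^2},\qquad B=\frac{z^2}{(1-z)^2},
$$

$$
\tilde A=\frac{z^2}{1-z}-2z\ln(1-z),\qquad \tilde B=\frac{z^2}{1-z}+2+z+\frac2z\ln(1-z).
$$

The double pole at $z=1$ is harmless, because its coefficient and the inner integration range both vanish there. At $s_2=0$ the continued integrand is at most logarithmic.

When both variables are negative, $s_i=-\sigma_i$, the discontinuity of the kernel is

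$$
\rho[K]=\omega(\sigma_1,\sigma_2)\,(\sigma_1B-\sigma_2A)+2\,\theta(z-1)\frac{\sigma_1/z-\sigma_2z}{(1-\sigma_1)(1-\sigma_2)},
$$

where

$$
\omega(t,\sigma)=\frac{1-t\sigma}{(1-t)^2(1-\sigma)^2}.
$$

In the first term of Eq. (4.19) put $(\sigma_1,\sigma_2,z)=(\sigma,t,s/t)$. In the second put $(\sigma_1,\sigma_2,z)=(t,\sigma,t/s)$. Both then run over the triangle $0<t<\sigma<s$, and their difference is $I_1+I_2$ below.

The region $s_1<0<s_2=q$ gives $I_3$. The region $0<s_1<s_2$ is real. Thus $\rho[G_5]=a(I_1+I_2+I_3)/s^2$, with

$$
\begin{aligned}
I_1&=2\iint dt\,d\sigma\ \omega\,\frac{\sigma s^2-t^3}{(s-t)^2},\\
I_2&=\iint dt\,d\sigma\Big\{(t-\sigma)\,\omega+2\Big(s-\frac{\sigma t}s\Big)\Big[\omega-\frac1{(1-t)(1-\sigma)}\Big]\Big\},\\
I_3&=\int_0^s\frac{\sigma\,d\sigma}{(1-\sigma)^2}\int_0^\infty\frac{s^2(3q+2s+1)}{(1+q)(q+s)^2}\,dq .
\end{aligned} \tag{4.21}
$$

The integral $I_3$ is elementary.

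In $I_2$, the first term equals $t/(1-t)^2-\sigma/(1-\sigma)^2$. The second term is symmetric, so its integral is half that over the square, where it splits into products of one-dimensional integrals.

In $I_1$, put $\tau=1-t$ and $\Lambda=\ln(\tau/\bar s)$. Integrating over $\sigma$ and taking partial fractions,

$$
\begin{aligned}
I_1=2\int_{\bar s}^1d\tau\Big\{&\frac1{\bar s}\Big[1+\frac{1+s+s^2}{\tau^2}-\frac{2+s+s^2}\tau+\frac{s^2}{\tau-\bar s}\Big]\\
&-\Lambda\Big[1+\frac{1+s}{\bar s\tau^2}+\frac{2(s^2+s-1)}{\bar s^2\tau}+\frac{s^2}{(\tau-\bar s)^2}-\frac{2s^3}{\bar s^2(\tau-\bar s)}\Big]\Big\}.
\end{aligned}
$$

The terms with $\tau-\bar s$ in the denominator are evaluated with

$$
\int_{\bar s}^1\frac{\Lambda\,d\tau}{\tau-\bar s}={\rm Li}_2(s)+\frac{\ell^2}2,\qquad
\int_{\bar s}^1\Big[\frac1{\bar s(\tau-\bar s)}-\frac\Lambda{(\tau-\bar s)^2}\Big]d\tau=\frac{\ell-s}{s\bar s}.
$$

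The results are

$$
\begin{aligned}
I_1&=\frac{2s^3}{\bar s^2}\big[1+2\,{\rm Li}_2(s)\big]+2(1+s)\ell^2-\Big(4+\frac{2s^2}{\bar s}\Big)\ell+4s,\\
I_2&=\Big(\frac4s-2s\Big)\ell^2-(4+3s)\ell+\frac{s^2}{\bar s},\\
I_3&=\Big(\frac s{\bar s}-\ell\Big)\Big(s-\frac{2s^2\ln s}{\bar s}\Big).
\end{aligned} \tag{4.22}
$$

Dividing by the Born density, $k_5=\bar s^2(I_1+I_2+I_3)/s^3$, or

$$
k_5=4\,{\rm Li}_2(s)+4-2s-\frac{2\bar s\ell}s-2\Big(1-\frac{\bar s\ell}s\Big)\ln s+\frac{2(2+s)\bar s^2(\ell-s)^2}{s^4}. \tag{4.23}
$$

Inserting Eqs. (4.5), (4.15), (4.16), (4.18) and (4.23) into $k=k_1+2k_2+k_3+k_4+k_5$ gives Eq. (4.2).

### E. Checks

*Scale dependence.* Below the gluino mass, $d\ln y^2/d\ln Q^2=-\alpha_s/\pi$ and $d\ln\lambda^2/d\ln Q^2=-2\alpha_s/\pi$. The term $\frac92aL_Q=3(\alpha_s/\pi)L_Q$ cancels this running.

*Contact limit.* As $s\to0$, $k_3$ and $k_4$ vanish and $k_5\to3$. The term $2k_2\to7+3L_Q$ renormalizes the coefficient of the contact operator, so $k_1+k_5$ must reproduce the local baryon correlator. With the weight $s(1-s/x)^2$, the mean of $-\ln(s/x)$ is $13/12$. The correction is therefore

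$$
\frac{\alpha_s}\pi\Big(\frac{17}6+2+\frac{13}{12}+\ln\frac{Q^2}{m_\chi^2}\Big)=\frac{\alpha_s}\pi\Big(\frac{71}{12}+\ln\frac{Q^2}{m_\chi^2}\Big).
$$

This is the known correction to the $\gamma\cdot p$ part of the massless baryon correlator [12].

*Stop pole.* Near $P=-1$ the inverse stop propagator behaves as $(1+P)[{\rm const}+3a\ln(1+P)]$. The width displaces this singular point. Expanding in the displacement, with the derivative of the logarithm supplying the $-3$, gives

$$
k_d=\lim_{s\to1}(k_1+k_2+k_3+k_4)-3=3L_Q+11-\frac{2\pi^2}3 .
$$

A leptoquark has the same graphs except class 1. Removing $k_1$ leaves $\frac{27}4-\frac{2\pi^2}3$ at $Q=m$, which is exactly Eq. (3.3).

*Static limit.* Near its pole the stop is a straight line from $\eta$ to $\xi$, and class 5 can be evaluated in position space. A potential for Eq. (4.7) is $\mathcal B/8\pi^2$, with $\mathcal B_\mu=\ln(e_2^2/n^2)\,\partial_\mu\ln e_1^2$. Its integral along the line is $2\pi^2/3$, and $\int d^4\zeta\,\mathcal B\cdot J^L=-2$. The Landau-gauge exchange is the difference, $2+2\pi^2/3$, which agrees with $k_5(1)$.

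## V. Cross-sections and sensitivity to $\lambda''_{33i}$

Let $I_0(x)$ be the Born integral in Eq. (4.1), and let $\bar k(x)$ be the mean of $k(s)$ with the Born weight. Explicitly,

$$
I_0(x)=\frac{3x-\frac52x^2+(1-x)(3-x)\ln(1-x)}{x^2}. \tag{5.1}
$$

The two ratios introduced in Ref. [3] are then, at NLO,

$$
\begin{aligned}
r_1&=\frac{\Gamma_d}{\lambda^2\Gamma_b}=\frac{2}{y^2(1-x)^2}\,K_1, & K_1&=\frac{1+a\,k_d}{1+a\,k_b(x)},\\
r_2&=\frac{\Gamma_3}{\lambda^2\Gamma_W}=\frac{45\,y^2m_\chi I_0(x)}{128\,NG_F^2\delta^5}\,K_2, & K_2&=1+a\,\bar k(x).
\end{aligned} \tag{5.2}
$$

Put $u=r_1\lambda^2$ and $v=r_2\lambda^2$. As in Ref. [3], the three chains have branching ratios

$$
\beta_1=\frac u{1+u},\qquad \beta_2=\frac v{(1+u)(1+v)},\qquad \beta_3=\frac1{(1+u)(1+v)}. \tag{5.3}
$$

For $r_2>6r_1$, the fractions of the pair cross-section and the ranges where each is largest are as follows.

| Final state | Fraction | Largest for |
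|---|---|---|
| $2t4b2j$ | $\beta_3^2$ | $\lambda^2<\frac1{2r_2}$ |
| $1t5b2j$ | $2\beta_2\beta_3$ | $\frac1{2r_2}<\lambda^2<\frac2{r_2}$ |
| $6b2j$ | $\beta_2^2$ | $\frac2{r_2}<\lambda^2<\frac1{2r_1}-\frac1{r_2}$ |
| $4b2j$ | $2\beta_1\beta_2$ | $\frac1{2r_1}-\frac1{r_2}<\lambda^2<\frac2{r_1}-\frac1{r_2}$ |
| $2b2j$ | $\beta_1^2$ | $\lambda^2>\frac2{r_1}-\frac1{r_2}$ |
| $1t3b2j$ | $2\beta_1\beta_3$ | never |

*Table I. Final-state fractions and dominance intervals.*

To prove the last column, note that $\beta_2/\beta_3=v$ and $\beta_1/\beta_2=(1+v)r_1/r_2$.

If $v\le2$, then $\beta_1<\beta_2/2\le\beta_3$. The largest fraction is therefore one of the first three, which stand in the ratio $1:2v:v^2$.

If $v\ge2$, then $\beta_3\le\beta_2/2$, and no fraction containing $\beta_3$ exceeds both $\beta_2^2$ and $2\beta_1\beta_2$. The other three fractions exchange the lead at $\beta_1/\beta_2=\frac12$ and $2$. This gives the listed boundaries.

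Thus $1t5b2j$ leads over exactly a factor of two in $\lambda$. The same holds for $4b2j$ up to corrections of order $r_1/r_2$.

## VI. Benchmark points and uncertainties

### A. Benchmark points

We take the Born ratios from the $\lambda=10^{-6}$ rows of the cross-section tables of Ref. [3], using

$$
v=\frac{2\sigma(6b2j)}{\sigma(1t5b2j)},\qquad u(1+v)=\frac{\sigma(4b2j)}{\sigma(1t5b2j)}.
$$

The Born limit of Eq. (5.2) with $y=0.875$ reproduces the six values of $r_1$ within 3%. The values of $r_2$ correspond to $\delta\simeq2.6$–$2.7$ GeV for $N=5$, slightly above the approximate range of 1.5–2.5 GeV quoted there. Since $\delta$ is not listed point by point, we keep the tabulated ratios.

We identify the Born couplings with the $\overline{\rm MS}$ couplings at $Q=m$ and hold $\Gamma_W$ fixed. We use $\alpha_s=0.094$ at 600 GeV and $0.089$ at 1 TeV.

Equation (4.2) gives $k=18.2,\ 17.7,\ 18.4,\ 20.0,\ 23.9$ at $s=0.1,\ 0.2,\ 0.5,\ 0.7,\ 0.9$. The function varies slowly, and we evaluated $\bar k$ by hand quadrature. No simulation enters Table II beyond the published Born inputs.

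| $m$ [GeV] | $m-m_\chi$ [GeV] | $r_1^{\rm LO}$ | $r_2^{\rm LO}/10^8$ | $\bar k$ | $K_1$ | $K_2$ | $\lambda_-/10^{-5}$ | $\lambda_+$ |
|---|---|---|---|---|---|---|---|---|
| 600 | 146 | 14.2 | 0.60 | 17.9 | 1.08 | 1.36 | 7.8 | 0.18 |
| 600 | 99 | 28.6 | 1.31 | 18.1 | 1.07 | 1.36 | 5.3 | 0.13 |
| 600 | 52 | 97 | 3.27 | 18.5 | 1.05 | 1.37 | 3.3 | 0.070 |
| 1000 | 143 | 36.6 | 2.83 | 18.2 | 1.06 | 1.34 | 3.6 | 0.11 |
| 1000 | 96 | 78 | 4.55 | 18.4 | 1.05 | 1.35 | 2.9 | 0.078 |
| 1000 | 48 | 294 | 8.34 | 19.0 | 1.02 | 1.36 | 2.1 | 0.041 |

*Table II. NLO factors and boundaries. The leading final state changes at $\lambda_-$, $2\lambda_-$, $\lambda_+$ and $2\lambda_+$, where $\lambda_-=(2r_2)^{-1/2}$ and $\lambda_+=(2r_1)^{-1/2}$.*

The ratio $\sigma(6b2j)/\sigma(2t4b2j)=v^2$ is multiplied by $K_2^2=1.8$–$1.9$ at every value of the coupling. The production cross-section cancels in this ratio, so no production $K$-factor can account for the effect.

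The intervals also sharpen the schematic picture of Ref. [3], which associates $4b2j$ with $\lambda\sim10^{-2}$. At these six points that state leads only above $\lambda\simeq0.04$.

The $6b2j$ fraction exceeds 90% when $(1+u)(1+1/v)<1.054$. For ratios $r_2/r_1$ as large as those in Table II, this means

$$
4.3\,r_2^{-1/2}\lesssim\lambda\lesssim0.23\,r_1^{-1/2}. \tag{6.1}
$$

This is where the unit branching ratio assumed in Ref. [4] is a good approximation. For the last row of Table II the range is $1.3\times10^{-4}\lesssim\lambda\lesssim1.3\times10^{-2}$, and at $\lambda=0.1$ the fraction is only 6%.

### B. Theoretical uncertainties

Consider the second row of Table II and vary $Q$ between $m/2$ and $2m$, with one-loop running. The LO width $\Gamma_3$ varies by $^{+14}_{-11}\%$ and the NLO width by $\pm5\%$. The NLO value lies outside the LO band, so the remaining $\pm5\%$ may also underestimate higher orders.

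Relating $y$ and $\lambda$ to the parameters of the full MSSM requires gluino threshold corrections, which Table II does not include. These drop out if the couplings are traded for the physical stop widths:

$$
\Gamma_3=\frac{3\,m_\chi\,\Gamma_b\Gamma_d}{2\pi m^2}\,\frac{I_0(x)}{(1-x)^2}\,\big[1+a(\bar k-k_b-k_d)\big]. \tag{6.2}
$$

The coefficient of $a$ is independent of scale and scheme. The correction is 21–26% at the six points, so most of the enhancement survives in a relation between observables.

The uncertainty on $\Gamma_W$ is separate. Because $\lambda_-\propto\delta^{5/2}$, predicting the two lower boundaries in a given model requires an accurate higgsino mass splitting. The factors $K_1$ and $K_2$ do not depend on it.

## VII. Conclusion & outlook

We have extended the relation between $\lambda''_{33i}$ and stop-pair final states from LO to NLO in QCD. Equations (4.2) and (5.2) and Table I give the six fractions and their dominance intervals throughout the scenario of Section II. The dominant correction is the new one to the three-body chargino width, which nearly doubles the rate of $6b2j$ relative to $2t4b2j$.

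The function $k(s)$ applies to any colour-singlet fermion that decays into three distinguishable massless quarks through a single colour-triplet scalar. It therefore also corrects neutralino lifetimes when one squark dominates and the quark masses are negligible.

We have not included the top mass in $\chi^0\to tbd_i$. It does not affect the fractions computed here, but it is needed for the lifetime of the 200 GeV neutralino of Ref. [5]. Our results are inclusive, and converting them into new mass limits would require detector acceptances for the mixed final states.
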